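\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemsub}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ot}{\mathfrak{o}\langle t\rangle}
\newcommand{\Sig}{\mathfrak{S}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
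\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GK}{G_K}
\newcommand{\Ginf}{G_{K_\infty}}
\newcommand{\vphi}{\varphi}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\iv}{^{-1}}
\newcommand{\nat}{^{\natural}}

\title[Period matrices and flat deformation rings]{Period matrices and the connected components of flat deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a $p$-adic field $K$ and a two-dimensional mod $p$ representation $\bar\rho$ of its Galois group. We give a short proof of the theorem of Kisin, Gee and Imai which describes the connected components of the generic fiber of the Barsotti--Tate deformation ring of $\bar\rho$. We join lifts by chains of closed discs, written down as families of $2\times2$ matrices. The proof uses no finite flat group schemes, no moduli space of lattices and no local models, and it is the same for every $p$ and every $\bar\rho$.
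\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Kisin's form of the Taylor--Wiles method, modularity spreads along the components of the generic fibers of local deformation rings. A modularity lifting theorem therefore calls for a description of these components at the places above $p$. Such a description is known for two-dimensional Barsotti--Tate representations. It underlies the lifting theorems of \cite{Kis09a,Kis09b,Gee} and the proof of Serre's conjecture \cite{KW}. The aim of this paper is to give a simpler proof of it.

Let $K$ and $E$ be finite extensions of $\Qp$, and let $\fo$ be the ring of integers of $E$, with uniformizer $\varpi$ and residue field $\F$. Let $\bar\rho:\GK\to\GL_2(\F)$ be continuous, with framed deformation $\fo$-algebra $R^\Box$. A two-dimensional crystalline representation has \emph{type $\mathbf v$} if its Hodge--Tate weights are $0$ and $1$ at each embedding of $K$. We write $R=R^{\Box,\mathbf v}_{\mathrm{cris}}$ for the $p$-torsion free quotient of $R^\Box$ which classifies the crystalline lifts of type $\mathbf v$ (Theorem~\ref{thm:ring}), and we put $\X=\Spec R[1/p]$. A lift is \emph{ordinary} if it has a non-zero unramified quotient.

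\begin{thm}[Kisin; Gee, Imai]\label{thm:main}
Let $p$ be any prime.
\begin{enumerate}
\item Let $\xi:R\to A$ and $\xi':R\to A'$ be maps to finite local $\Qp$-algebras, with associated lifts $\rho_\xi$ and $\rho_{\xi'}$. They are supported on the same connected component of $\X$ exactly when either both lifts are non-ordinary, or both have an unramified quotient of rank one and these quotients lift the same mod $p$ character.\footnote{Two characters with values in finite extensions of $\F$ count as the same if they agree under some $\F$-embeddings of these fields in $\overline\F$.}
\item The non-ordinary locus is either empty or a geometrically connected component of $\X$. So is the ordinary locus, unless $\bar\rho\otimes\overline\F\cong\psi_1\oplus\psi_2$ for distinct unramified characters $\psi_1,\psi_2$. In that case, provided that $R\ne0$ and the $\psi_i$ take values in $\F$, the ordinary locus consists of two components, both geometrically connected.
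\end{enumerate}
\end{thm}

This contains \cite[Theorem~1.1]{Kim}, which for $p=2$ covers only the non-ordinary lifts. The two provisos in (2) are implicit there. Indeed, an unramified $\bar\rho$ has no lift of type $\mathbf v$ if the mod $p$ cyclotomic character is ramified, and if $\psi_1$ and $\psi_2$ are conjugate over $\F$ then so are the two geometric components. The ordinary case for $p=2$ is also known, by Kummer theory \cite[3.2.5]{KW}, \cite[\S2.4]{Kis09b}.

The existing proofs go through a resolution. Kisin \cite[\S2]{Kis09a} constructs a projective $R$-scheme with generic fiber $\X$ which parametrizes finite flat models. The classification of finite flat group schemes relates this scheme to the local model of Deligne and Pappas \cite{DP}, whose special fiber is reduced. Together with the theorem on formal functions, this identifies the components of $\X$ with those of a variety of lattices in an \'etale $\vphi$-module.

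The non-ordinary part of that variety was shown to be connected by Kisin when $K$ has residue field $\F_p$, by Gee \cite{Gee} when $\bar\rho$ is trivial, and by Imai \cite{Imai} in the remaining cases. Imai treats reducible and irreducible $\bar\rho$ separately, and in the irreducible case he needs a normal form and a long case analysis. Hellmann \cite{Hel} gave another proof for irreducible $\bar\rho$, based on the fixed point of Frobenius in a product of trees.

For $p=2$, Kisin \cite{Kis09b} obtained the required classification from windows and displays. Kim \cite{Kim} removed the classification from the proof. He constructs deformation rings for the Galois group of $K_\infty=K(\pi^{1/p^\infty})$, where $\pi$ is a uniformizer, and compares them with $R$ by means of a theorem of Gabber, a ramification bound and strongly divisible modules. The resolution, the local model and the computations of Kisin, Gee and Imai remain part of his argument. Resolutions are also the basis of recent work in higher weight \cite{Bar,BLL}.

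Our proof uses none of these tools. Apart from Fontaine's basic theory, it quotes only the two foundational theorems of Kisin recalled in \S\ref{sec:review}. It has three steps.
\begin{enumerate}
\item[(a)] Every lift is given by a $2\times2$ matrix of periods $V$ through the formula
\[ \rho_V(g)=\lim_{n\to\infty}\vphi^n\bigl(V\iv g(V)\bigr),\qquad g\in\GK. \]
The formula works when $V$ depends on a parameter, so a family of matrices gives a map from a closed disc to $\X$.
\item[(b)] Modulo $\varpi$, the rows of $V$ span a lattice. Lifts with the same lattice are joined by discs, as one sees by factoring the matrix of Frobenius. This takes the place of the resolution and the local model.
\item[(c)] Two lattices are compared in a basis adapted to both. Three inequalities then show that one of them can be moved towards the other, with a single exception which accounts for the ordinary components. No normal form for $\bar\rho$ is needed.
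\end{enumerate}

Each step has antecedents. Cais and Liu \cite[\S5.1]{CL} showed that a Kisin module of height one carries a canonical action of $\GK$. The relation of such actions to crystalline representations is explained in \cite[\S2.1]{Bar}, after Gee--Liu--Savitt and Ozeki. Step (a) is a matrix form of these results. Chains of discs were used to study other deformation rings by Colmez, Dospinescu and Pa\v sk\=unas \cite{CDP}. The factorization in (b) is the idea behind the splitting models of Pappas and Rapoport \cite{PR}.

The closest earlier work is Imai's. The move in (c) is that of \cite[Lemma~2.3]{Imai}, which builds on Kisin and Gee. Our descent is modelled on the one which Imai carries out for reducible $\bar\rho$ in a triangular basis. We observe that in the elementary divisor basis of the two lattices this descent works for every $\bar\rho$ and every $K$, and leaves nothing further to do.

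\subsection{Structure and overview of the paper}
In \S\ref{sec:review} we fix notation and state the results that we quote. Steps (a), (b) and (c) occupy \S\ref{sec:period}, \S\ref{sec:arcs} and \S\ref{sec:chains}. In \S\ref{sec:appl} we separate the components by the trace of the crystalline Frobenius and deduce Theorem~\ref{thm:main}.

\section{Review of Kisin theory}\label{sec:review}

Everything in this section is known. For period rings and crystalline representations we refer to \cite{Fon94}.

\subsection{Basic definitions and conventions}
Let $k$ be the residue field of $K$, and put $f=[k:\F_p]$, $K_0=W(k)[1/p]$ and $e=[K:K_0]$. Fix a uniformizer $\pi$ of $K$, with minimal polynomial $\PP\in W(k)[u]$. Let $C^\flat$ be the tilt of the completion of $\overline K$, and let $\Ainf=W(\mathcal O_{C^\flat})$, with Frobenius $\vphi$. Choose compatible systems $\pi^\flat,\varepsilon\in\mathcal O_{C^\flat}$ of $p$-power roots of $\pi$ and of primitive $p$-power roots of unity. Let $K_\infty$ be the extension of $K$ generated by the first system. We put
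\[ u=[\pi^\flat],\qquad \mu=[\varepsilon]-1,\qquad \nu=\vphi\iv(\mu),\qquad \Sig=W(k)[[u]]\subset\Ainf. \]
The elements $u,\mu,\nu$ are units in $W(C^\flat)$. Both $\mu/\nu$ and $\PP$ generate the kernel of Fontaine's map $\theta$, so
\begin{equation}\label{eq:nu}
\vphi(\nu)=\mu\in\nu\,\PP\,\Ainf^\times .
\end{equation}
For $g\in\GK$ we have $g(u)/u\in[\varepsilon]^{\Zp}\subset1+\mu\Ainf$. The subgroup $\Ginf$ fixes $u$, and its action on $C^\flat$ identifies it with $\Gal(k((u))^{\mathrm{sep}}/k((u)))$ \cite{Win}.

We write $b\mapsto b\nat$ for the projection of $\Ainf$ onto its subring $W(\bar k)$ given by the residue map of $\mathcal O_{C^\flat}$. It commutes with $\vphi$ and $\GK$. We have $u\nat=0$ and $(\mu/\nu)\nat=p$, and $\vphi^n(b-b\nat)$ tends to $0$ in the $(p,u)$-adic topology. We use the same notation after extending coefficients.

The cyclotomic character $\chi$ has Hodge--Tate weight $1$. Unadorned tensor products of rings are over $\Zp$. If $A$ is a finite $\Qp$-algebra and $\rho:\GK\to\GL_2(A)$ is crystalline, we put $D(\rho)=\Hom_{A[\GK]}(A^2,\Bcris\otimes A)$.

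\begin{thm}[Kisin]\label{thm:kisin}\hfill
\begin{enumerate}
\item Restriction to $\Ginf$ is fully faithful on crystalline $\Qp$-representations of $\GK$.
\item Let $T$ be a $\GK$-stable $\Zp$-lattice in a crystalline representation with Hodge--Tate weights in $\{0,1\}$. There is, functorially in $T$, a finite free $\Sig$-module $\gM$ with an injective linear map $\vphi^*\gM\to\gM$ whose cokernel is killed by $\PP$, together with isomorphisms
\[ T|_{\Ginf}\cong\Hom_{\Sig,\vphi}(\gM,W(C^\flat)),\qquad (\gM/\vphi^*\gM)[1/p]\cong\Fil^1\Hom_{\GK}(T,B_{\mathrm{dR}}). \]
The resulting pairing of $\gM$ with $T$ becomes perfect over $W(C^\flat)$.
\end{enumerate}
\end{thm}

Part (1) is \cite[2.1.14]{Kis06}. For (2) see \cite[1.2.8, 1.3.15, 2.1.5, 2.1.12, 2.1.15]{Kis06}; its last sentence is Fontaine's theory of \'etale $\vphi$-modules \cite[A.1.2]{Fon90}.

\begin{thm}[Kisin]\label{thm:ring}
There is a unique $p$-torsion free quotient $R$ of $R^\Box$ such that a map $\xi$ from $R^\Box$ to a finite $\Qp$-algebra $A$ factors through $R$ if and only if $\rho_\xi$ is crystalline of type $\mathbf v$. There is a projective $K_0\otimes R$-module $D$ of rank two, with a semilinear automorphism $\vphi$, such that $D\otimes_{R,\xi}A\cong D(\rho_\xi)$ as $\vphi$-modules for all such $\xi$.
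\end{thm}

See \cite[2.5.5, 2.6.2, 2.7.7]{Kis08}. The formation of $R$ commutes with finite extension of $E$. The ring $R[1/p]$ is Jacobson, and its residue fields at closed points are finite over $E$.

\section{Galois representations attached to period matrices}\label{sec:period}

In this section we describe crystalline representations of type $\mathbf v$, and one-parameter families of them, by matrices. Until the end of \S\ref{sec:chains} we assume that $E$ contains all the conjugates of $K$.

\subsection{Coefficients}
Let $\ot$ be the $p$-adic completion of $\fo[t]$, and let $\Lambda$ be one of $\fo$, $\ot$, $\F$, $\F[t]$. We put
\[ \Sig_\Lambda=(W(k)\otimes\Lambda)[[u]]=\prod_{i\in\Z/f}\Lambda[[u]]. \]
The factors are numbered so that $\vphi$ maps the $i$th into the $(i+1)$st; it is $\Lambda$-linear and sends $u$ to $u^p$. In $\Sig_\fo$, each component of $\PP$ is a product of $e$ factors $u-\pi_j$ with $\pi_j\in\varpi\fo$.

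Next we define rings $\W_\Lambda\supset\W^+_\Lambda\supset\Sig_\Lambda$, as in \cite[\S2.2]{EG}. Let $\W_\fo=W(C^\flat)\otimes\fo$ and $\W^+_\fo=\Ainf\otimes\fo$. Let $\W_{\ot}$ be the ring of series $\sum b_jt^j$ whose coefficients $b_j\in\W_\fo$ tend to $0$ in the weak topology, and let $\W^+_{\ot}$ be the subring where all $b_j$ lie in $\W^+_\fo$. These four rings are $\varpi$-torsion free and $\varpi$-adically complete. The rings for $\F$ and $\F[t]$ are their reductions modulo $\varpi$. Thus $\W_{\F[t]}=C^\flat\langle t\rangle\otimes\F$ is a Tate algebra with unit ball $\W^+_{\F[t]}$, and its Gauss norm satisfies $|\vphi(b)|=|b|^p$.

We drop the subscript $\Lambda$ when it is clear. The subgroups $p^m\W+u^n\W^+$ define a complete ring topology on $\W$, which induces the $p$-adic topology on $\Lambda$. Frobenius and $\GK$ act continuously and $\Lambda$-linearly through $W(C^\flat)$, and $\W^{\vphi=1}=\Lambda$. For $g\in\GK$ and $j\in\Z$ we have $g(u^j)-u^j\in u^j\mu\Ainf$, and $g$ fixes $W(k)\otimes\Lambda$. Hence
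\begin{equation}\label{eq:g}
(g-1)\,u^j\Sig_\Lambda\subset u^j\mu\W^+,\qquad (g-1)\,\Sig_\Lambda\subset u\mu\W^+ .
\end{equation}

\begin{defn}
A \emph{period matrix} over $\Lambda$ is a matrix $V\in\GL_2(\W_\Lambda)$ such that $X_V:=\vphi(V)V\iv$ lies in $\Mat_2(\Sig_\Lambda)$ and $\det X_V\in\PP\,\Sig_\Lambda^\times$.
\end{defn}

\begin{thm}\label{thm:period}
Let $V$ be a period matrix over $\Lambda$.
\begin{enumerate}
\item The limit $\rho_V(g)=\lim_n\vphi^n(V\iv g(V))$ exists and defines a continuous homomorphism $\rho_V:\GK\to\GL_2(\Lambda)$. We have $g(V)\equiv V\rho_V(g)$ modulo $u\W^+$, with equality for $g\in\Ginf$.
\item Suppose that $V'=QV$ is also a period matrix. If $Q\in\Mat_2(\Sig_\Lambda)$, or if $p\Lambda=0$ and $Q\in u^{1-e}\Mat_2(\Sig_\Lambda)$, then $\rho_{V'}=\rho_V$.
\item If $\Lambda=\fo$, then $\rho_V$ is crystalline of type $\mathbf v$, and $D(\rho_V)$ has a basis in which the matrix of $\vphi$ is $X_V\bmod u$.
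\item Every crystalline $\rho:\GK\to\GL_2(\fo)$ of type $\mathbf v$ arises in this way from a period matrix over $\fo$.
\end{enumerate}
\end{thm}

The formula shows that $V\mapsto\rho_V$ commutes with reduction modulo $\varpi$ and with specialization of $t$. It also shows that $\rho_{Vh}=h\iv\rho_Vh$ for $h\in\GL_2(\Lambda)$. The proof of the theorem rests on the following integrality property (\emph{cf.} \cite[B.1.8]{Fon90}).

\begin{lemsub}\label{lem:int}
A period matrix $V$ has entries in $\W^+$, and $w:=\nu\iv\det V$ is a unit in $\W^+$. In particular $\nu V\iv$ and $\mu\,\vphi(V)\iv$ have entries in $\W^+$.
\end{lemsub}

\begin{proof}
Call a vector or matrix integral if it has entries in $\W^+$. We claim that if $Y$ is an integral square matrix and $v$ is a vector over $\W$ with $\vphi(v)-Yv$ integral, then $v$ is integral. If $p\Lambda=0$, this follows from $|v|^p\le\max(1,|v|)$. Otherwise, that case lets us write $v=v_0+\varpi v_1$ with $v_0$ integral. Since $\W^+\cap\varpi\W=\varpi\W^+$, the vector $v_1$ satisfies the same hypothesis as $v$, and we iterate.

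Apply the claim to the columns of $V$. Apply it also to $w$ and $w\iv$, which is possible because $\vphi(w)/w=(\nu/\mu)\det X_V$ is a unit in $\W^+$ by \eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
(1) Put $X=X_V$ and $\kappa(g)=V\iv g(V)$. By Lemma~\ref{lem:int} and \eqref{eq:g},
\[ \vphi(\kappa(g))-\kappa(g)=\vphi(V)\iv\,\bigl(g(X)-X\bigr)\,g(V)\in u\Mat_2(\W^+), \]
and this difference vanishes for $g\in\Ginf$. So $\vphi^n(\kappa(g))$ converges uniformly in $g$. The limit $\rho_V(g)$ is congruent to $\kappa(g)$ modulo $u\W^+$, and equal to it on $\Ginf$. It is continuous in $g$ and fixed by $\vphi$, so it has entries in $\Lambda$. The identity $\kappa(gg')=\kappa(g)\,g(\kappa(g'))$ gives $\rho_V(gg')=\rho_V(g)\rho_V(g')$ in the limit.

(2) We have
\[ (V')\iv g(V')-V\iv g(V)=(V')\iv\,\bigl(g(Q)-Q\bigr)\,g(V). \]
By Lemma~\ref{lem:int} and \eqref{eq:g}, this lies in $u\Mat_2(\W^+)$; in the second case use that $\mu/\nu\in u^e\W^+$ when $p\Lambda=0$. Its image under $\vphi^n$ therefore tends to $0$.

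(3) We use Dwork's trick. Let $X_0\in\Mat_2(W(k)\otimes\fo)$ be the constant term of $X$. Its determinant is $p$ times a unit. Put
\[ Y_n=\bigl(\vphi^{n-1}(X_0)\cdots\vphi(X_0)X_0\bigr)\iv,\qquad\Omega_n=Y_n\,\vphi^n(V), \]
so that $p^nY_n$ is integral. Then $\vphi(\Omega_n)=X_0\Omega_{n+1}$. The matrices
\begin{align*}
\Omega_{n+1}-\Omega_n&=Y_{n+1}\,\vphi^n\bigl((X-X_0)V\bigr),\\
g(\Omega_n)-\Omega_n\rho_V(g)&=Y_n\,\vphi^n\bigl(g(V)-V\rho_V(g)\bigr)
\end{align*}
have entries in $p^{-n-1}u^{p^n}\W^+$. Since $u^{ep}\in p\Acris$, they tend to $0$ $p$-adically. Hence $\Omega_n$ converges to a matrix $\Omega$ over $\Bcris^+\otimes E$ with
\[ \vphi(\Omega)=X_0\Omega,\qquad g(\Omega)=\Omega\,\rho_V(g)\quad(g\in\GK). \]

To compute $\det\Omega$, apply $\natural$ to the equation $(\mu/\nu)\vphi(w)=w\det X$. This gives $p\,\vphi(w\nat)=w\nat\det X_0$, so $\det Y_n=p^{-n}w\nat/\vphi^n(w\nat)$. Therefore
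\[ \det\Omega_n=w\nat\cdot\vphi^n(w/w\nat)\cdot\frac{[\varepsilon]^{p^{n-1}}-1}{p^n}\ \longrightarrow\ w\nat\cdot\frac{\log[\varepsilon]}{p}. \]
Thus $\Omega$ is invertible over $\Bcris\otimes E$. It follows that $\rho_V$ is crystalline and that the rows of $\Omega$ form a basis of $D(\rho_V)$. The Hodge--Tate weights are non-negative, because $\Omega$ has entries in $\Bcris^+\otimes E$. At each embedding they add up to $1$, because the formula for $\det\Omega$ shows that $\chi\iv\det\rho_V$ is unramified.

(4) Apply Theorem~\ref{thm:kisin}(2) to $T=\fo^2$. By functoriality $\gM$ is a module over the regular ring $\Sig_\fo$. It is free over $\Sig$, hence projective over $\Sig_\fo$. As $\vphi$ permutes the factors transitively, it is free of rank two. An $\fo$-linear isomorphism $\Hom_{\Zp}(\fo,\Zp)\cong\fo$ identifies $T$ with $\Hom_{\Sig_\fo,\vphi}(\gM,\W_\fo)$. Let $V\in\GL_2(\W_\fo)$ be the matrix of the pairing, with rows indexed by a basis of $\gM$ and columns by the standard basis of $T$. Then $X_V$ is the matrix of $\vphi$ on $\gM$, and $g(V)=V\rho(g)$ for $g\in\Ginf$.

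The determinant of $X_V$ divides $\PP^2$. Since $\rho$ has type $\mathbf v$, the module $(\gM/\vphi^*\gM)[1/p]$ is free of rank one over $K\otimes E$. So in each component $\det X_V$ has a simple zero at every root of $\PP$, and $V$ is a period matrix. Now $\rho$ and $\rho_V$ are crystalline and agree on $\Ginf$. They are equal by Theorem~\ref{thm:kisin}(1).
\end{proof}

\section{Arcs in the generic fiber}\label{sec:arcs}

We now show that the component of $\X$ containing $\rho_V$ depends only on a lattice in characteristic $p$. A bar denotes reduction modulo $\varpi$.

\begin{defn}
A \emph{model} is a $\Sig_\F$-submodule $L\subset(\W^+_\F)^2$ spanned by the rows of a period matrix $U$ over $\F$ with $\rho_U=\bar\rho$. We call $U$ a \emph{basis} of $L$.
\end{defn}

A model is free of rank two and stable under $\vphi$, which acts on coordinates. By Theorem~\ref{thm:period}(2), the bases of $L$ are exactly the matrices $QU$ with $Q\in\GL_2(\Sig_\F)$.

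\begin{prop}\label{prop:comp}
Let $L$ be a model. Every basis of $L$ lifts to a period matrix $V$ over $\fo$, and all the resulting lifts $\rho_V$ lie on one connected component $\cC(L)$ of $\X$.
\end{prop}

We need three lemmas. An \emph{arc} is a period matrix $V(t)$ over $\ot$ such that $\rho_{V(t)}$ reduces to $\bar\rho$ modulo $\varpi$.

\begin{lemsub}\label{lem:arc}
If $V(t)$ is an arc, then $\rho_{V(0)}$ and $\rho_{V(1)}$ lie on the same connected component of $\X$.
\end{lemsub}

\begin{proof}
Modulo $\varpi^n$, the representation $\rho_{V(t)}$ has finite image, and each of its matrix entries is a constant plus a nilpotent element. These entries therefore generate an artinian local $\fo$-algebra with residue field $\F$. Letting $n$ grow, we obtain a map $R^\Box\to\ot$ which induces $\rho_{V(t)}$. By Theorem~\ref{thm:period}(3), its specialization at any value of $t$ in $\fo$ factors through $R$. A non-zero element of $\ot$ has only finitely many zeros, so the map itself factors through $R$. Finally, $\Spec\ot[1/p]$ is connected.
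\end{proof}

\begin{lemsub}\label{lem:lift}
Let $\Lambda$ be $\fo$ or $\ot$, and let $U$ be a period matrix over $\Lambda/\varpi$. Let $X\in\Mat_2(\Sig_\Lambda)$ be a lift of $X_U$ with $\det X\in\PP\,\Sig_\Lambda^\times$. Then $U$ lifts to a period matrix $V$ over $\Lambda$ with $X_V=X$.
\end{lemsub}

\begin{proof}
The map $\vphi-1$ is surjective on $\W_{\Lambda/\varpi}$. Indeed, $C^\flat$ is algebraically closed, and a coefficient $b$ with $|b|<1$ has the preimage $-\sum_{n\ge0}\vphi^n(b)$, which has the same norm.

Start with any lift $V\in\GL_2(\W_\Lambda)$ of $U$. If $\vphi(V)=XV(1+\varpi^nZ)$ with $n\ge1$, choose $S$ with $\vphi(S)-S\equiv-Z$ modulo $\varpi$, and replace $V$ by $V(1+\varpi^nS)$. This increases $n$, and the process converges.
\end{proof}

For the third lemma, let $P=\prod_{j=1}^n(u-\pi_j)$ with $\pi_j\in\varpi\fo$, and put
\[ \cM_P(\Lambda)=\{X\in\Mat_2(\Lambda[[u]]):\det X\in P\,\Lambda[[u]]^\times\}. \]
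Let $\sim$ be the equivalence relation on $\cM_P(\fo)$ generated by $X|_{t=0}\sim X|_{t=1}$, for those $X\in\cM_P(\ot)$ such that $\bar X$ does not depend on $t$. It is compatible with products of matrices. Here and later we use that $\SL_2(\fo)$ is generated by elementary matrices. Thus any two of its elements are the values at $0$ and $1$ of an element of $\SL_2(\fo[t])$.

\begin{lemsub}\label{lem:tube}
The reduction map $\cM_P(\fo)\to\cM_P(\F)$ is surjective, and any two elements $X,X'$ with the same reduction satisfy $X\sim X'$.
\end{lemsub}

\begin{proof}
Up to invertible factors on both sides, an element of $\cM_P(\F)$ is $\diag(u^r,u^{n-r})$. This matrix visibly lifts, which proves surjectivity.

For the second assertion we use induction on $n$. If $n=0$, take the family $(1-t)X+tX'$. Let $n\ge1$. Choose $h\in\SL_2(\fo)$ whose first column is killed by the singular matrix $X|_{u=\pi_1}$. Then
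\[ X=Y\diag(u-\pi_1,1)\,h\iv\quad\text{with } Y\in\cM_{P/(u-\pi_1)}(\fo). \]
Define $h'$ and $Y'$ in the same way for $X'$. The first columns of $\bar h$ and $\bar h'$ are both killed by $\bar X|_{u=0}$.

If $\bar X|_{u=0}\neq0$, these two columns are proportional. After multiplying $h'$ on the right by an upper triangular element of $\SL_2(\fo)$, we may assume that $\bar h=\bar h'$. Then $\bar Y=\bar Y'$. By induction $Y\sim Y'$ and $h\iv\sim(h')\iv$, so $X\sim X'$.

If $\bar X|_{u=0}=0$, then $n\ge2$. Lift $u\iv\bar X$ to $Z\in\cM_{P/((u-\pi_1)(u-\pi_2))}(\fo)$. The matrices $Y$ and $Zh\diag(1,u-\pi_2)$ have the same reduction, so they are equivalent by induction. Putting $\Delta=\diag(u-\pi_1,u-\pi_2)$, we get $X\sim Zh\Delta h\iv$. Likewise $X'\sim Zh'\Delta(h')\iv$. Join $h$ to $h'$ by $h(t)\in\SL_2(\fo[t])$. Since $\bar\Delta$ is scalar, the family $Zh(t)\Delta h(t)\iv$ has constant reduction, and so $X\sim X'$.
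\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Fix a basis $U$ of $L$. By Lemma~\ref{lem:tube}, applied in each factor of $\Sig_\fo$, the matrix $X_U$ has a lift $X$ with determinant in $\PP\,\Sig_\fo^\times$. By Lemma~\ref{lem:lift}, every such $X$ is $X_V$ for some period matrix $V$ lifting $U$.

Any other such lift with the same $X$ is $Vh$, where $h$ is fixed by $\vphi$ and hence lies in $1+\varpi\Mat_2(\fo)$. The arc $V\cdot(1+t(h-1))$ shows, by Lemma~\ref{lem:arc}, that the component of $\rho_V$ depends only on $X$. By Lemma~\ref{lem:tube}, any two choices of $X$ are joined by a chain of families with constant reduction $X_U$. Lemma~\ref{lem:lift} turns each family into an arc with constant reduction $U$. So the component depends only on $U$.

Finally, a change of basis of $L$ lifts to some $Q\in\GL_2(\Sig_\fo)$, and $\rho_{QV}=\rho_V$ by Theorem~\ref{thm:period}(2).
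\end{proof}

\section{Chains of models}\label{sec:chains}

In this section we compare the components attached to two models. The only invariant that matters is the following one.

\subsection{The constant part of a model}\label{ss:const}
Let $L$ be a model and $x\in L$. We have $x\nat=\lim_n\vphi^{n!}(x)$, which lies in $L$ because $L$ is compact and $\vphi$-stable. Hence
\[ L\nat:=\{x\nat:x\in L\}=L\cap(\bar k\otimes\F)^2. \]
Moreover $x\nat=0$ if and only if $\vphi^n(x)$ tends to $0$, that is, if and only if $\vphi^n(x)\in uL$ for some $n$. So $L\nat$ is the quotient of $L/uL$ by its $\vphi$-nilpotent part, and $\vphi(L\nat)=L\nat$.

\begin{prop}\label{prop:chain}
If $L$ and $L'$ are models with $L\nat=(L')\nat$, then $\cC(L)=\cC(L')$.
\end{prop}

We pass from $L$ to $L'$ by moves of one kind. Angle brackets denote spans over $\Sig_\F$.

\begin{lemsub}\label{lem:move}
Let $x,y$ be the rows of a basis $U$ of a model $L$. Let $\delta\in\Sig_\F$ be equal to $u$ in the $i$th factor and to $1$ in the others. Suppose that
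\[ \vphi\bigl(\langle x,\delta\iv y\rangle\bigr)\subset\langle\delta x,y\rangle. \]
Then $L^+=\langle\delta x,\delta\iv y\rangle$ is a model, $(L^+)\nat=L\nat$, and $\cC(L^+)=\cC(L)$.
\end{lemsub}

\begin{proof}
The hypothesis says that $X_U=\diag(1,\vphi(\delta))\,\bar Z\diag(\delta,1)$ for some $\bar Z\in\Mat_2(\Sig_\F)$. In particular $\vphi(\delta)$ divides $u^e$, so $e\ge p\ge2$.

Choose $h\in\prod_{\Z/f}\SL_2(\fo[t])$ which is $1$ outside the $i$th factor, and whose $i$th component is $1$ at $t=0$ and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ at $t=1$. Put
\[ Q=\diag(\delta,1)\iv\,\bar h\diag(\delta,1)=\diag(1,\delta)\,\bar h\diag(1,\delta)\iv. \]
The rows of $QU$ span $L$ at $t=0$ and $L^+$ at $t=1$. Moreover
\[ \vphi(Q)X_UQ\iv=\diag(1,\vphi(\delta))\,\vphi(\bar h)\,\bar Z\,\bar h\iv\diag(\delta,1), \]
so $QU$ is a period matrix over $\F[t]$. Since $uQ$ has entries in $\Sig_{\F[t]}$ and $e\ge2$, Theorem~\ref{thm:period}(2) gives $\rho_{QU}=\bar\rho$. In particular $L^+$ is a model.

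Distribute the linear factors of $\PP$ so that $\PP=P_1P_2P_3$ in $\Sig_\fo$, with $\bar P_1=\vphi(\delta)$ and $\bar P_3=\delta$. By Lemma~\ref{lem:tube}, $\bar Z$ has a lift $Z$ with determinant in $P_2\Sig_\fo^\times$. Apply Lemma~\ref{lem:lift} to $QU$ and
\[ X=\diag(1,P_1)\,\vphi(h)\,Z\,h\iv\diag(P_3,1). \]
We obtain an arc lifting $QU$, and $\cC(L)=\cC(L^+)$ by Lemma~\ref{lem:arc}.

Lastly, the hypothesis reads $\vphi(L+L^+)\subset L\cap L^+$. As $\vphi$ is bijective on $L\nat$ and on $(L^+)\nat$, both lie in $L\cap L^+$, and so they are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Let $U$ and $U'$ be bases of $L$ and $L'$. The equations $\vphi(v)=X_Uv$ define a finite \'etale scheme over $k((u))$, so $U$ has entries in $k((u))^{\mathrm{sep}}\otimes\F$. The same holds for $U'$. The matrix $U'U\iv$ is fixed by $\Ginf$ by Theorem~\ref{thm:period}(1). Hence $L[1/u]=L'[1/u]$.

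Write $L=\bigoplus L_i$ and $L'=\bigoplus L'_i$ according to the factors of $\Sig_\F$. By the theory of elementary divisors, $L_i$ has an $\F[[u]]$-basis $x_i,y_i$ such that $u^{m_i}x_i,u^{n_i}y_i$ is a basis of $L'_i$, with $m_i\ge n_i$. On both models the determinant of $\vphi$ has order $e$ in every factor. So $p(m_i+n_i)=m_{i+1}+n_{i+1}$ for all $i\in\Z/f$, which forces $n_i=-m_i$ and $m_i\ge0$. We argue by induction on $\sum m_i$. If this sum is zero then $L=L'$, so we assume that it is positive.

Write
\[ \vphi(x_i)=a_ix_{i+1}+b_iy_{i+1},\qquad\vphi(y_i)=c_ix_{i+1}+d_iy_{i+1}. \]
The situation is symmetric in $L$ and $L'$, with the same $m_i$, if we give $L'_i$ the basis $x'_i=u^{-m_i}y_i$, $y'_i=u^{m_i}x_i$. In this basis the matrix of $\vphi$ is
\[ \begin{pmatrix}a'_i&b'_i\\c'_i&d'_i\end{pmatrix}=
\begin{pmatrix}u^{m_{i+1}-pm_i}\,d_i&u^{-pm_i-m_{i+1}}\,c_i\\u^{pm_i+m_{i+1}}\,b_i&u^{pm_i-m_{i+1}}\,a_i\end{pmatrix}. \]
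Its entries lie in $\F[[u]]$. If $v$ denotes the $u$-adic valuation, this gives
\begin{equation}\label{eq:ineq}
v(a_i)\ge m_{i+1}-pm_i,\qquad v(c_i)\ge pm_i+m_{i+1},\qquad v(d_i)\ge pm_i-m_{i+1}.
\end{equation}

Say that $L$ \emph{can move at $i$} if
\[ m_i>0,\qquad u\mid a_{i-1},\qquad u^p\mid d_i. \]
In that case the hypothesis of Lemma~\ref{lem:move} holds at $i$, since the divisibilities which it requires of the $c_j$ follow from \eqref{eq:ineq}. Replacing $L$ by $L^+$ lowers $m_i$ by one, and we are done by induction. So we may suppose that neither $L$ nor $L'$ can move at any index. We claim that, after possibly exchanging $L$ and $L'$,
\begin{equation}\label{eq:stuck}
m_i>0\ \text{ and }\ a_i\text{ is a unit, for all }i.
\end{equation}

If $m_i$ is maximal, then $v(d_i)\ge pm_i-m_{i+1}\ge(p-1)m_i\ge p-1$. Therefore:
\begin{equation}\label{eq:max}
\text{if $m_i$ is maximal and $u^p\nmid d_i$, then $m_{i+1}=m_i$ and $a'_i$ is a unit.}
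\end{equation}

\emph{Suppose that $e<p$.} If $m_i>0$ then $u^p\mid c_i$, and so $u^p\nmid d_i$, because $v(a_id_i-b_ic_i)=e$. We may therefore start at an index where $m_i$ is maximal and apply \eqref{eq:max} to $i,i+1,\dots$ in turn. This proves \eqref{eq:stuck} for $L'$.

\emph{Suppose that $e\ge p$.} Let $m_i$ be maximal. As $L$ cannot move at $i$, either $a_{i-1}$ is a unit or \eqref{eq:max} applies. So, after possibly exchanging $L$ and $L'$, there is an index $j$ such that $a_j$ is a unit and $m_{j+1}>0$. By \eqref{eq:ineq} we then have $m_j>0$ and $u^p\mid c_j$. Since $u^p$ also divides $a_jd_j-b_jc_j$, it divides $d_j$. But $L$ cannot move at $j$, so $a_{j-1}$ is a unit. Thus $j-1$ has the same property as $j$, and \eqref{eq:stuck} follows.

Now let $N\subset L$ be the open submodule spanned by the $ux_i$ and the $y_i$. By \eqref{eq:stuck} and \eqref{eq:ineq}, it contains $L\cap L'$, it is $\vphi$-stable, and $\vphi$ is bijective on $L/N$. Hence $x_0\nat=\lim_n\vphi^{n!}(x_0)$ does not lie in $N$. This contradicts $L\nat=(L')\nat\subset L\cap L'$.
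\end{proof}

\section{Application to Barsotti--Tate deformation rings}\label{sec:appl}

We now prove Theorem~\ref{thm:main}. The field $E$ is again arbitrary.

\subsection{The trace of Frobenius}
Let $\tau$ be the trace of the $K_0\otimes R$-linear map $\vphi^f$ on the module $D$ of Theorem~\ref{thm:ring}. It is fixed by $\vphi$, so it lies in $R[1/p]$. By Theorem~\ref{thm:period}(3) and (4), applied over a finite extension of $E$, the characteristic polynomial of $\vphi^f$ at a closed point $\xi$ of $\X$ has integral coefficients and reduces to
\[ T^2-\bar\tau(\xi)\,T. \]
Here $\bar\tau(\xi)$, the reduction of $\tau(\xi)$, lies in a finite extension of $\F$. We use the same notation for a map $\xi:R\to A$ supported at that point. The next two lemmas are standard.

\begin{lemsub}\label{lem:ord}
Let $\xi:R\to A$ be a map to a finite local $\Qp$-algebra. Then $\rho_\xi$ is ordinary if and only if $\bar\tau(\xi)\ne0$. In that case $\rho_\xi$ has an unramified quotient of rank one over $A$, and the reduction of any such quotient sends arithmetic Frobenius to $\bar\tau(\xi)$.
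\end{lemsub}

\begin{proof}
The slope zero part $D^0$ of $D(\rho_\xi)$ is a direct summand. It vanishes if $\bar\tau(\xi)=0$. Otherwise it is free of rank one over $K_0\otimes A$, and $\vphi^f$ acts on it by a lift of $\bar\tau(\xi)$.

A non-zero unramified quotient of $\rho_\xi$ gives one over the residue field of $A$, by Nakayama's lemma applied to the coinvariants of inertia. The eigenvalues of arithmetic Frobenius on that quotient are unit eigenvalues of $\vphi^f$, so they reduce to $\bar\tau(\xi)$, which is then non-zero.

Conversely, the Hodge numbers of $D(\rho_\xi)$ are non-negative, so weak admissibility gives $0\le t_H(D^0)\le t_N(D^0)=0$. Thus $D^0$ is an admissible subobject with all Hodge numbers zero. It corresponds to an unramified quotient of $\rho_\xi$ of the same rank.
\end{proof}

\begin{lemsub}\label{lem:const}
Up to conjugacy over $\F$, the function $\bar\tau$ is constant on the closed points of each connected component of $\X$.
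\end{lemsub}

\begin{proof}
(\emph{Cf.} \cite[7.3.6]{dJ}.) It suffices to treat an irreducible component $\Spec B[1/p]$, where the domain $B$ is a quotient of $R$. By Cohen's theorem, $B$ is finite over a subring $S=\fo[[T_1,\dots,T_d]]$. The minimal polynomial of $\tau\in B[1/p]$ over the fraction field of $S$ has coefficients in the normal ring $S[1/p]$. At any point of the open unit polydisc, its roots are values of $\tau$, by lying over, and so they are integral. The coefficients are therefore bounded by $1$ on the polydisc, which means that they lie in $S$.

Hence the domain $B[\tau]$ is finite over the complete local ring $S$, and so it is local. Every $\bar\tau(\xi)$ is the image of the class of $\tau$ under an $\F$-embedding of its residue field.
\end{proof}

\begin{prop}\label{prop:conn}
Suppose that $E$ contains the conjugates of $K$. Then two $\fo$-points of $R$ with the same value of $\bar\tau$ lie on the same connected component of $\X$.
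\end{prop}

\begin{proof}
By Theorem~\ref{thm:period}(4) the two lifts are $\rho_V$ and $\rho_{V'}$, for period matrices $V$ and $V'$ over $\fo$. Let $L$ and $L'$ be the models with bases $\bar V$ and $\bar V'$. By Proposition~\ref{prop:chain}, it is enough to arrange that $L\nat=(L')\nat$. By Theorem~\ref{thm:period}(3), $\vphi^f$ has characteristic polynomial $T^2-\bar\tau T$ on both $L/uL$ and $L'/uL'$. If $\bar\tau=0$, then $L\nat=(L')\nat=0$ by \S\ref{ss:const}, and we are done.

If $\bar\tau\neq0$, then $L\nat$ and $(L')\nat$ are free of rank one over $k\otimes\F=\prod_{\Z/f}\F$, and $\vphi^f$ acts on both by $\bar\tau$. So they have generators $x$ and $x'$ with $\vphi(x)=\lambda x$ and $\vphi(x')=\lambda x'$, where $\lambda=(\bar\tau,1,\dots,1)$. By Lang's theorem there is $z\in(\bar k\otimes\F)^\times$ with $\vphi(z)=\lambda z$. Then $x=z\ell$ and $x'=z\ell'$ for non-zero row vectors $\ell,\ell'\in\F^2$. If these are proportional, then $L\nat=(L')\nat$.

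Suppose that they are independent. For $g\in\GK$ we have $g(x)\equiv x\bar\rho(g)$ modulo $u\W^+$, by Theorem~\ref{thm:period}(1) and \eqref{eq:g}. Applying $\natural$ gives $\ell\bar\rho(g)=(g(z)/z)\,\ell$. The same holds for $\ell'$, so $\bar\rho$ is scalar. Choose $h(t)\in\SL_2(\fo[t])$ with $h(0)=1$ and $\ell\,\bar h(1)=\ell'$. Then $Vh(t)$ is an arc, so by Lemma~\ref{lem:arc} we may replace $V$ by $Vh(1)$. This replaces $\ell$ by $\ell'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(1) By Lemma~\ref{lem:ord}, the condition on $\rho_\xi$ and $\rho_{\xi'}$ says that $\bar\tau(\xi)$ and $\bar\tau(\xi')$ are conjugate over $\F$. It is necessary by Lemma~\ref{lem:const}. Conversely, suppose that it holds. Embed the residue fields of $A$ and $A'$ in a finite extension $E'$ of $E$ containing the conjugates of $K$, in such a way that the two values of $\bar\tau$ become equal. By Proposition~\ref{prop:conn}, the resulting points lie on one component of $\X\otimes_EE'$. So their images lie on one component of $\X$.

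(2) For $\alpha\in\F$, the locus $\bar\tau=\alpha$ is open and closed by Lemma~\ref{lem:const}. Applying (1) over all finite extensions of $E$, we see that it is empty or geometrically connected. For $\alpha=0$ it is the non-ordinary locus.

Each non-zero value of $\bar\tau$ is the value at Frobenius of an unramified quotient character of $\bar\rho\otimes\overline\F$. Outside the exceptional case there is at most one such character, and by uniqueness it takes values in $\F$. In the exceptional case there are two, $\psi_1$ and $\psi_2$, and it remains to see that both occur. If $R\neq0$, then $\bar\chi$ agrees with $\det\bar\rho$ on inertia and so is unramified. Writing $[\,\cdot\,]$ for Teichm\"uller lifts, the representations
\[ [\psi_1]\oplus\chi\,[\bar\chi\iv\psi_2]\qquad\text{and}\qquad\chi\,[\bar\chi\iv\psi_1]\oplus[\psi_2] \]
are then crystalline of type $\mathbf v$ and lift $\bar\rho$ in a suitable basis. Their unramified quotients reduce to $\psi_1$ and $\psi_2$ respectively. \qed

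\end{document}
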